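\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\II}{I\!I}
\newcommand{\tfII}{\mathring{I\!I}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}

\title{Distinguished submanifolds, conformal circles,\\ and the canonical tractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
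\maketitle

\vspace{-2em}

\begin{abstract}
Curry, Gover and Snell call a submanifold of a conformal manifold
distinguished if its tractor second fundamental form is zero. They
characterise this property by parallel normal tractor forms, by a
moving incidence relation, and by the confinement of ambient conformal
circles. We give a short and self-contained proof of all these
characterisations. It works in an arbitrary scale, treats all
dimensions and codimensions at once, and rests on two computations:
the first three derivatives of the canonical tractor along the
submanifold, and the normal part of the conformal circle equation.

The criteria for the two stronger forms of conformal circularity
follow in a few lines. So does a description of the zero loci of
normal conformal Killing forms with simple tractor. This needs no
curved orbit theory, and it corrects the earlier statement in the
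timelike case.
\end{abstract}

\noindent{\small\emph{Mathematics Subject Classification.} Primary: 53C18, 53B25.}

\noindent{\small\emph{Key words and phrases.} Conformal submanifolds,
conformal circles, tractor calculus, conformal Killing forms.}

\tableofcontents

\section{Introduction}

A totally geodesic submanifold of a Riemannian manifold can be
recognised in three ways: its second fundamental form is zero, its
normal bundle is parallel, or it contains the geodesics tangent to it.
In conformal geometry the Levi-Civita connection gives way to the
tractor connection \cite{BEG}, and geodesics to conformal circles
\cite{BE}. One would like the same three descriptions to agree there.

For hypersurfaces this question was considered in \cite{BEG}, see also
\cite{Tod}. In higher codimension Belgun \cite{Belgun} showed that a
submanifold confines conformal circles exactly when it is umbilic and
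a further tensor $\mu$ vanishes. Burstall and Calderbank \cite{BC}
developed conformal submanifold theory from the Cartan connection, and
Gover, Snell and Taghavi-Chabert \cite{GST} described conformal
circles by a parallel $3$-tractor incident with the canonical tractor.
These strands were brought together by Curry, Gover and Snell
\cite{CGS} in their theory of \emph{distinguished submanifolds}. Our
purpose is to show that the central results of that theory can be
proved directly from the definitions, with almost none of the calculus
that surrounds them.

\subsection{Main results and an outline of the method}

Throughout, $(M,\bc)$ is a connected conformal manifold of Riemannian
signature and dimension $n\geq 3$. We also allow $n=2$ if a M\"obius
structure \cite{Calderbank} is given. By $\Sigma$ we denote an
embedded submanifold of dimension $m$, with $1\leq m\leq n-1$, and
codimension $d=n-m$. We write $\cT$ for the standard tractor bundle,
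$X$ for the canonical tractor, and $\nabla_i$ for the tractor
connection in directions tangent to $\Sigma$. The normal tractor
bundle $\cN$ has orthogonal projector $\mathrm{N}$ and volume form
$N$, and $\LL$ is the tractor second fundamental form. All of these are
defined in Section \ref{sec-conv}.

The following statement combines Theorems 1.1, 1.2, 1.3 and 1.5 of
\cite{CGS}. The equivalence of its last two items is
\cite[Theorem 5.4(2)]{Belgun}.

\begin{thm}\label{main}
The following conditions on $\Sigma$ are equivalent:
\begin{enumerate}
\item $\Sigma$ is distinguished, that is, $\LL=0$;
\item $\nabla_i\mathrm{N}=0$;
\item $\nabla_i N=0$;
\item $\nabla_i{\star N}=0$;
\item some nowhere-zero $\Psi\in\Gamma(\Lambda^d\cT|_\Sigma)$
  satisfies $X\hook\Psi=0$ and $\nabla_i\Psi=0$;
\item some nowhere-zero $\Phi\in\Gamma(\Lambda^{m+2}\cT|_\Sigma)$
  satisfies $X\wedge\Phi=0$ and $\nabla_i\Phi=0$;
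\item $\tfII=0$ and $\mu=0$;
\item $\Sigma$ is weakly conformally circular.
\end{enumerate}
Any $\Psi$ and $\Phi$ as in 5 and 6 are locally constant multiples of
$N$ and $\star N$. If $m=1$, the conditions hold if and only if
$\Sigma$ is an unparametrised conformal circle.
\end{thm}

The proof has two steps, each about a page long. In Section
\ref{sec-inc} we differentiate $X$ along $\Sigma$. The bundle
$\cN^\perp$ is spanned by $X$, its first derivatives, and the trace of
its second derivatives. A parallel form that annihilates $X$ must
therefore annihilate all of $\cN^\perp$, and this determines the form
up to scale. The remaining second derivatives give $\tfII$, and one
more derivative gives $\mu$. In Section \ref{sec-circ} we compute the
normal part of the conformal circle operator on an arbitrary curve in
$\Sigma$. The resulting identity \eqref{normal} yields both directions
of $7\Leftrightarrow 8$, and for $m=1$ it is the statement about
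curves.

For comparison, \cite{CGS} obtains 1--4 from mutually inverse formulae
relating $\nabla N$ and $\LL$, and obtains 7 from a formula for all
slots of $\LL$. The incidence relation is treated by expanding $\Psi$
in the four slots of a form tractor and solving for each in turn. The
case of curves is imported from \cite{GST}, and it is then used to
prove 8 by comparing the normal forms of the three inclusions among a
circle, $\Sigma$ and $M$. Belgun's approach to $7\Leftrightarrow 8$
goes through Weyl structures adapted to curves and to submanifolds.
None of these steps is needed here. In proving Theorem \ref{main} we
never change the scale or the connection, use no induced M\"obius
structure, and decompose no form tractor into slots.

Several ingredients have antecedents. In the flat model $\cN^\perp$ is
the classical central sphere congruence of Blaschke and Thomsen, and
its curved version is the canonical M\"obius reduction of \cite{BC}.
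As noted in \cite{CGS}, conditions 1--4 all say that $\cN$ is
parallel. Varying the acceleration of a circle to force umbilicity is
the device of Nomizu and Yano \cite{NY} for Riemannian circles.
Solving an auxiliary equation on $\Sigma$ and invoking uniqueness is
the idea of \cite[Remark 5.3]{CGS}, where it is carried out in a
minimal scale and credited to \cite{Belgun}. What we add is the
annihilator argument of Lemma \ref{ann}, and the reduction of all the
statements about circles to the one identity \eqref{normal}.

The first integrals of \cite[Corollary 1.4]{CGS} are immediate from
2--4, since a complete contraction of parallel tractors is constant.
The two stronger notions of conformal circularity are treated in
Corollary \ref{strong}. As a last application we describe zero loci
without the curved orbit theory of \cite{CGH}.

\begin{thm}\label{zero}
Let $k$ be a normal conformal Killing form of degree $d-1$, where
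$1\leq d\leq n+1$, whose parallel tractor $\KK\in\Gamma(\Lambda^d\cT)$
is non-zero and simple. Let $\cZ(k)$ be its zero locus, and $h$ the
tractor metric.
\begin{itemize}
\item If $h(\KK,\KK)>0$, then $\cZ(k)$ is empty or a distinguished
  submanifold of dimension $n-d$.
\item If $h(\KK,\KK)<0$, then $\cZ(k)$ is empty or a distinguished
  submanifold of dimension $d-2$.
\item If $h(\KK,\KK)=0$, then $\cZ(k)$ is discrete.
\end{itemize}
Here a distinguished submanifold of dimension zero means a discrete
set. The zero locus of $X\hook\KK$ equals $\cZ(k)$ in the first and
third cases, and is empty in the second.
\end{thm}

The first and third cases are in \cite[Theorems 1.6 and 7.3]{CGS}. In
the second case it is stated there that $\cZ(k)$ is empty. That is
true of the zero locus of $X\hook\KK$, but not of $\cZ(k)$; see
Example \ref{axis}.

\section{Conventions and submanifold tractors}\label{sec-conv}

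This section contains only definitions and standard facts. We fix any
metric $g\in\bc$ once and for all, and use it to trivialise the
density bundles.

\subsection{The tractor connection}

Let $P$ be the Schouten tensor of $g$, viewed also as an endomorphism
of $TM$. For $n=2$ it is supplied by the M\"obius structure. The
metric $g$ splits the tractor bundle as
\[
\cT=\langle Y\rangle\oplus Z(TM)\oplus\langle X\rangle ,
\]
where $Z:TM\to\cT$ is injective. The Lorentzian tractor metric $h$ is
given by $h(X,Y)=1$ and $h(Zv,Zw)=g(v,w)$, with all other pairings
zero, and we use it to identify $\cT$ with $\cT^*$. The tractor
connection \cite{BEG} preserves $h$ and is given by
\begin{equation}\label{conn}
\nabla_vX=Zv,\qquad
\nabla_v(Zw)=Z\nabla_vw-P(v,w)X-g(v,w)Y,\qquad
\nabla_vY=ZP(v).
\end{equation}
On vector fields $\nabla$ means the Levi-Civita connection.

As in \cite{CGS}, we take $M$ and $\Sigma$ to be oriented. This
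matters only for items 3--6 of Theorem \ref{main}, which should
otherwise be read locally. The tractor Hodge star $\star$ is
invertible and commutes with $\nabla$, and $X\hook\Psi=0$ if and only
if $X\wedge{\star\Psi}=0$.

\subsection{Submanifold tractors}

Superscripts $\top$ and $\perp$ on a vector denote its parts tangent
and normal to $\Sigma$. Let $D$ be the Levi-Civita connection of
$\Sigma$, coupled when necessary to the normal connection. For tangent
fields $v,w$ the Gau{\ss} formula reads
\[
\nabla_vw=D_vw+\II(v,w),\qquad \II=\tfII+g\otimes H,
\]
where $\tfII$ is trace-free and $H$ is the mean curvature vector. Put
\[
\mu_0(v):=\big(P(v)-\nabla_vH\big)^\perp .
\]
Belgun's invariant is $\mu=\mu_0+\frac{1}{m-1}\operatorname{div}\tfII$
for $m\geq2$, and $\mu=\mu_0$ for $m=1$. Thus condition 7 of Theorem
\ref{main} says that $\tfII=0$ and $\mu_0=0$.

The \emph{normal tractor bundle} is
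\begin{equation}\label{Ndef}
\cN:=\{\,Z\nu+g(H,\nu)X \;:\; \nu\perp T\Sigma\,\}\subset\cT|_\Sigma .
\end{equation}
It has rank $d$, and $h$ is positive definite on it. We write
$\mathrm{N}$ for the orthogonal projection onto $\cN$ and
$N\in\Gamma(\Lambda^d\cN)$ for the volume form of $\cN$. The
orthogonal complement of $\cN$ is
\begin{equation}\label{Sdef}
\cS:=\cN^\perp=\langle X\rangle\oplus Z(T\Sigma)\oplus\langle B\rangle,
\qquad B:=Y-ZH,
\end{equation}
because the sum on the right has rank $m+2$ and is orthogonal to
\eqref{Ndef}. In particular, if $\nu$ is a normal vector then
$Z\nu\in\cS$ only when $\nu=0$. The \emph{tractor second fundamental
form} is
\[
\LL(v)s:=\mathrm{N}(\nabla_vs),\qquad v\in T\Sigma,\quad s\in\Gamma(\cS).
\]
So $\LL=0$ means that $\nabla$ preserves $\cS$. (In \cite{CGS} the
bundle $\cS$ is further identified with the intrinsic tractor bundle
of $\Sigma$. This has no effect on whether $\LL$ vanishes.)

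\subsection{Conformal circles}

For a regular curve with velocity $u$ and acceleration $a=\nabla_uu$,
set
\begin{equation}\label{E}
E:=\nabla_ua-3\,\frac{g(u,a)}{|u|^2}\,a-|u|^2P(u)
 +\Big(\frac{3|a|^2}{2|u|^2}+2P(u,u)\Big)u .
\end{equation}
The curve is a \emph{(projectively parametrised) conformal circle} if
$E=0$. It is an \emph{unparametrised conformal circle} if $E$ is
everywhere proportional to $u$, a condition that does not depend on
the parametrisation \cite{BE}. Since $E=0$ is a third order equation
solved for its highest derivative, each $2$-jet with $u\neq0$
determines a unique conformal circle for small time.

\begin{defn}\label{weak}
The submanifold $\Sigma$ is \emph{weakly conformally circular} if every
conformal circle that has the same $2$-jet at $t=0$ as a curve in
$\Sigma$ lies in $\Sigma$ for all $t$ near $0$.
\end{defn}

\section{Distinguished submanifolds and the incidence relation}\label{sec-inc}

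\subsection{Derivatives of the canonical tractor}

Write $\equiv$ for equality modulo
$\langle X\rangle\oplus Z(T\Sigma)$. For tangent fields $v,w$,
equation \eqref{conn} and the Gau{\ss} formula give
\begin{align}
\nabla_vX&=Zv, \label{d1}\\
\nabla_v(Zw)&\equiv Z\II(v,w)-g(v,w)Y=Z\tfII(v,w)-g(v,w)B, \label{d2}\\
\nabla_vB&=Z\big(P(v)-\nabla_vH\big)+P(v,H)X\equiv Z\mu_0(v). \label{d3}
\end{align}

\begin{lem}\label{ann}
Let $\Psi$ be a tractor form along $\Sigma$ with $\nabla_i\Psi=0$ and
$X\hook\Psi=0$. Then $s\hook\Psi=0$ for every $s\in\cS$.
\end{lem}

\begin{proof}
Consider the local sections $s$ of $\cT|_\Sigma$ with $s\hook\Psi=0$.
They are closed under linear combinations with function coefficients.
They are also closed under $\nabla_v$, since
$(\nabla_vs)\hook\Psi=\nabla_v(s\hook\Psi)$. They include $X$, hence
$Zv$ for all tangent $v$ by \eqref{d1}, and hence
$Z\tfII(v,w)-g(v,w)B$ by \eqref{d2}. Taking the trace in $v,w$ shows
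that they include $B$. By \eqref{Sdef} these sections span $\cS$.
\end{proof}

\subsection{The proof of Theorem \ref{main}, items 1--7}

\begin{proof}
$1\Leftrightarrow7$. By \eqref{Sdef} and \eqref{d1}--\eqref{d3}, the
connection preserves $\cS$ if and only if $Z\tfII(v,w)$ and
$Z\mu_0(v)$ always lie in $\cS$. As $\tfII$ and $\mu_0$ take normal
values, this means that both vanish.

$1\Leftrightarrow2$. Since $\nabla h=0$, the connection preserves
$\cS$ if and only if it preserves $\cN$. It preserves both if and only
if it commutes with the projection $\mathrm{N}$.

$1\Rightarrow3$. The connection preserves $\cN$, and so preserves the
line bundle $\Lambda^d\cN$. Thus $\nabla_vN$ is a multiple of $N$. The
multiple is zero because $h(N,N)$ is a non-zero constant.

$3\Rightarrow5$. Take $\Psi=N$, noting that $X$ is orthogonal to
$\cN$.

$5\Rightarrow1$. By Lemma \ref{ann}, $\Psi$ is a section of
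$\Lambda^d(\cS^\perp)=\Lambda^d\cN$. So $\Psi=fN$ with $f$ nowhere
zero, and therefore $s\hook\Psi=0$ holds precisely for $s\in\cS$. For
$s\in\Gamma(\cS)$ we have $(\nabla_vs)\hook\Psi=\nabla_v(s\hook\Psi)=0$,
whence $\nabla_vs\in\cS$. This is 1. Now $N$ and $fN$ are both
parallel, so $f$ is locally constant.

Finally, $3\Leftrightarrow4$ and $5\Leftrightarrow6$ follow by applying
$\star$, as does the assertion about $\Phi$.
\end{proof}

\section{Distinguished submanifolds and conformal circles}\label{sec-circ}

\subsection{Weak conformal circularity}

\begin{lem}\label{split}
Let $\gamma$ be any regular curve in $\Sigma$, with velocity $u$. Let
$b=D_uu$, and let $b_0$ be the part of $b$ orthogonal to $u$. Then
\begin{equation}\label{normal}
E^\perp=3\,\tfII(u,b_0)+(D_u\tfII)(u,u)-|u|^2\mu_0(u).
\end{equation}
Moreover $E^\top=D_ub+Q(\gamma,u,b)$, where $Q$ is a smooth function of
the $2$-jet of $\gamma$.
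\end{lem}

\begin{proof}
We have $a=b+\II(u,u)$, so $g(u,a)=g(u,b)$. Differentiating again,
\[
(\nabla_ua)^\perp=\II(u,b)+(D_u\II)(u,u)+2\,\II(u,b).
\]
Inserting this in \eqref{E} gives
\[
E^\perp=3\,\II(u,b_0)+(D_u\II)(u,u)-|u|^2P(u)^\perp .
\]
Now substitute $\II=\tfII+g\otimes H$ and use $g(u,b_0)=0$ to obtain
\eqref{normal}. For tangent $w$ we have
$g(\nabla_ua,w)=g(D_ub,w)-g(\II(u,u),\II(u,w))$. The other terms of
\eqref{E} involve only the $2$-jet, so $E^\top$ has the stated form.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
$8\Rightarrow7$. Any $u,b\in T_p\Sigma$ with $u\neq0$ are the initial
data of a curve in $\Sigma$. The conformal circle with the same
$2$-jet lies in $\Sigma$ for small time and has $E=0$. So the right
side of \eqref{normal} vanishes for all such $u$ and $b$. Subtracting
the case $b=0$, we find that $\tfII(u,w)=0$ whenever $u\perp w$. In an
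orthonormal basis $\tfII$ is then diagonal, and its diagonal entries
are equal because $e_i+e_j\perp e_i-e_j$. Being trace-free, $\tfII$
vanishes. This holds at every point, so \eqref{normal} reduces to
$\mu_0=0$.

$7\Rightarrow8$. By \eqref{normal}, every regular curve in $\Sigma$ has
$E^\perp=0$. By Lemma \ref{split}, $E^\top=0$ is a third order equation
on $\Sigma$ solved for its highest derivative. It therefore has a local
solution in $\Sigma$ with any prescribed regular $2$-jet. This solution
has $E=0$, so by uniqueness it is the ambient conformal circle with
that $2$-jet.

If $m=1$ then $\tfII=0$, and \eqref{normal} reads
$E^\perp=-|u|^2\mu(u)$. So $\Sigma$ is an unparametrised conformal
circle if and only if 7 holds.
\end{proof}

\begin{rem}
(i) If $\Sigma$ is distinguished and closed in $M$, a circle as in
Definition \ref{weak} stays in $\Sigma$ on its whole interval of
definition. Indeed the set of times at which its $2$-jet is that of a
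curve in $\Sigma$ is both open and closed.

(ii) One might instead call initial data tangential when $u$ and
$a-|u|^2H$ are tangent to $\Sigma$. If such circles stay in $\Sigma$
then $\II(u,u)=|u|^2H$, so $\Sigma$ is umbilic. On an umbilic
submanifold the two conventions agree. Thus Theorem \ref{main} holds
with either one.
\end{rem}

\subsection{The stronger notions of circularity}

Let $p$ be the Schouten tensor of $\Sigma$. For $m\leq2$ take the
induced one of \cite[Section 3.5]{CGS}; we need only that it is a
symmetric $2$-tensor on $\Sigma$. The \emph{Fialkow tensor} is
\[
\cF:=P|_{T\Sigma}-p+g(H,\tfII)+\tfrac12|H|^2g|_{T\Sigma}.
\]
Let $E^\Sigma$ be the expression \eqref{E} formed with $D$ and $p$. It
defines the conformal circles of $\Sigma$. One calls $\Sigma$
\emph{strongly conformally circular} if each of its projectively
parametrised conformal circles is also one for $M$, and
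\emph{conformally circular} if the same holds for unparametrised
circles. We recover \cite[Theorem 5.4(3)]{Belgun} and
\cite[Theorems 5.9 and 5.10]{CGS}.

\begin{cor}\label{strong}
The submanifold $\Sigma$ is strongly conformally circular if and only
if $\LL=0$ and $\cF=0$. It is conformally circular if and only if
$\LL=0$ and $\cF$ is pure trace.
\end{cor}

\begin{proof}
The circles of $\Sigma$ realise all regular $2$-jets in $\Sigma$. So
either property makes the right side of \eqref{normal} vanish
identically, and this forces $\LL=0$ as above. Assume then that
$\LL=0$. Every regular curve in $\Sigma$ has $E^\perp=0$ and
$a=b+|u|^2H$, so that
\[
|a|^2=|b|^2+|u|^4|H|^2,\qquad (\nabla_ua)^\top=D_ub-|u|^2|H|^2u .
\]
Substituting in \eqref{E} gives
\[
E-E^\Sigma=-|u|^2\cF(u)+2\cF(u,u)\,u .
\]
The inner product of the right side with $u$ is $|u|^2\cF(u,u)$, so it
vanishes for all $u$ exactly when $\cF=0$. It is proportional to $u$
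for all $u$ exactly when every non-zero vector is an eigenvector of
$\cF$, that is, when $\cF$ is pure trace.
\end{proof}

\section{Distinguished submanifolds as zero loci}\label{sec-zero}

A \emph{normal conformal Killing form} of degree $d-1$ is the
projecting part $k$ of a parallel section $\KK$ of $\Lambda^d\cT$; see
\cite{GS}. Up to a non-zero constant factor,
\[
k(v_2,\dots,v_d)=h(\KK,\,X\wedge Zv_2\wedge\dots\wedge Zv_d).
\]
For $d=1$ this is an almost-Einstein scale. The argument below is
related to the constant rank argument of
\cite[Proposition 7.5]{CGS}, which concerns the first case of Theorem
\ref{zero}.

\begin{proof}[Proof of Theorem \ref{zero}]
The factors of $\KK$ span a parallel subbundle $\cW$ of rank $d$. It is
positive definite, Lorentzian or degenerate according as $h(\KK,\KK)$
is positive, negative or zero. We first show that
\begin{equation}\label{union}
\cZ(k)=\{X\in\cW^\perp\}\cup\{X\in\cW\}.
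\end{equation}
The first set is the zero locus of $X\hook\KK$, and $k$ vanishes on
it. At any other point $X\hook\KK$ is a non-zero simple form whose
factors span $\cW\cap X^\perp$. Up to scale, $k$ is its image under
the map induced by $X^\perp\to X^\perp/\langle X\rangle\cong TM$. This
image is zero if and only if $X\in\cW\cap X^\perp$, that is, $X\in\cW$.
This proves \eqref{union}.

For any parallel subbundle $\cV$, the set $\{X\in\cV\}$ is the zero
locus of the section $X$ mod $\cV$ of $\cT/\cV$. By \eqref{conn}, the
derivative of this section at a zero is
\begin{equation}\label{lin}
v\longmapsto Zv \bmod \cV .
\end{equation}

Suppose that $\cW$ is non-degenerate. One of $\cW,\cW^\perp$ is
positive definite, so never contains $X$. Call the other one $\cV$;
then $\cZ(k)=\{X\in\cV\}$. At a point of this set
$\cV\not\subset X^\perp$, because $\cV$ is non-degenerate. The image
$(X^\perp+\cV)/\cV$ of \eqref{lin} is therefore all of $\cT/\cV$. So
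$\cZ(k)$, if not empty, is a submanifold of codimension
$\operatorname{rank}\cV^\perp$. Its dimension is
$\operatorname{rank}\cV-2$, which is $n-d$ if $\cV=\cW^\perp$ and $d-2$
if $\cV=\cW$. One of $\KK,{\star\KK}$ spans the top exterior power of
$\cV^\perp$. That form satisfies condition 5 of Theorem \ref{main}
along $\cZ(k)$, so $\cZ(k)$ is distinguished.

Suppose that $\cW$ is degenerate. In Lorentzian signature orthogonal
null vectors are proportional. So $\cV:=\cW\cap\cW^\perp$ is a parallel
null line, and it contains every null vector of $\cW$ and of
$\cW^\perp$. Both sets in \eqref{union} thus equal $\{X\in\cV\}$. At a
point of this set $\cV=\langle X\rangle$, so \eqref{lin} is injective
and the zero is isolated.
\end{proof}

\begin{example}\label{axis}
On Euclidean $\mathbb{R}^n$, with position vector $x$, equation
\eqref{conn} shows that
\[
Y,\qquad x^1Y+Ze_1,\qquad \tfrac12|x|^2Y+Zx-X
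\]
are parallel tractors. Their exterior product
$\KK=Y\wedge Ze_1\wedge(Zx-X)$ is simple, and its factors have Gram
determinant $-1$. The corresponding $2$-form $k$ is a non-zero multiple
of $dx^1\wedge\sum_jx^jdx^j$. It vanishes exactly on the $x^1$-axis,
which is a conformal circle; compare \cite[Proposition 7.1]{GST}. So
$\cZ(k)$ is neither empty nor discrete, and its codimension differs
from $d=3$ unless $n=4$. The discrepancy with
\cite[Theorems 1.6 and 7.3]{CGS} arises because the $X\wedge Y$ slot of
$\KK$ contributes negatively to $h(\KK,\KK)$.
\end{example}

\end{document}
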